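# Short proofs of strong noise sensitivity in random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubetzky and Steif introduced strong noise sensitivity and established it for several properties of the Erdős–Rényi random graph: containing a long cycle at criticality, having a given minimum degree, and containing a large clique or a strictly balanced graph. They also found a strictly balanced graph of logarithmic size whose containment is not noise sensitive.

We give short, elementary proofs of all of these results, including the sharp noise thresholds. The second moment analysis of cycles is replaced by a count of one or two paths attached to a planted cycle. A single binomial inequality handles both cliques and strictly balanced graphs, and the counterexample becomes a cycle with one chord.

## 1. Introduction

A Boolean function is noise sensitive, in the sense of Benjamini, Kalai and Schramm [2], if resampling a small fraction of its input makes its value nearly independent of what it was. For monotone functions of unbiased bits, this is decided by the influences [2]. That criterion fails for sparse random graphs, which led Lubetzky and Steif [11] to an approach based on witnesses. This paper simplifies the proofs of their four main theorems.

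Formally, let $\omega$ be a random subset of a finite set $\Lambda_n$, containing each element independently with probability $p=p(n)\in(0,1)$. Let $\omega^\varepsilon$ be obtained by resampling each coordinate independently with probability $\varepsilon\in(0,1)$. A sequence of Boolean functions $(f_n)$ is *nondegenerate* if $\mathbb P(f_n=1)$ stays bounded away from $0$ and $1$. For such a sequence, put
$$\rho(\varepsilon)=\operatorname{Corr}\big(f_n(\omega),f_n(\omega^\varepsilon)\big).$$
The sequence is *noise sensitive* (Sens) w.r.t. $\varepsilon=\varepsilon(n)$ if $\rho(\varepsilon)\to0$, and *noise stable* (Stab) w.r.t. $\varepsilon$ if $\rho(\varepsilon)\to1$. When no $\varepsilon$ is specified, sensitivity refers to every fixed $\varepsilon$. We say that $(f_n)$ has *noise threshold* $\tau=\tau(n)$ if it is Sens exactly when $\varepsilon\gg\tau$ and Stab exactly when $\varepsilon\ll\tau$.

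### 1.1. Strong noise sensitivity

The next two definitions are from [11].

**Definition 1.1.** A *1-witness* of an increasing function $f$ is a minimal set $W$ such that $W\subset\omega$ forces $f(\omega)=1$. A *0-witness* is a minimal set $W$ such that $W\cap\omega=\varnothing$ forces $f(\omega)=0$.

**Definition 1.2.** A sequence of increasing functions is *1-strongly noise sensitive* ($\mathrm{StrSens}_1$) w.r.t. $\varepsilon$ if
$$\Gamma(\varepsilon):=\max_W\ \mathbb P\big(f_n(\omega^\varepsilon)=1\mid W\subset\omega\big)-\mathbb P(f_n=1)\longrightarrow0,$$
where $W$ ranges over the 1-witnesses. It is $\mathrm{StrSens}_0$ if the dual sequence $\omega\mapsto1-f_n(\Lambda_n\setminus\omega)$, with parameter $1-p$, is $\mathrm{StrSens}_1$.

### 1.2. Properties of random graphs

We take $\omega$ to be the edge set of $\mathcal G(n,p)$. Theorems 1.3–1.6 below contain the theorems with the same numbers in [11], together with their quantitative forms [11, Theorems 3.4 and 3.6].

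**Theorem 1.3.** *Let $0<a<b$ be fixed and $p=(1+O(n^{-1/3}))/n$. The property of containing a cycle whose length lies in $(an^{1/3},bn^{1/3})$ is nondegenerate and has noise threshold $n^{-1/3}$. It is $\mathrm{StrSens}_1$ w.r.t. $\varepsilon$ if and only if $\varepsilon\gg n^{-1/3}$.*

The proof in [11] classifies pairs of cycles by the number of paths in their intersection, and sums over all patterns twice: once for the variance and once with noise. Fourier analysis then gives the converse. Later work treats component sizes [10, 13] and the metric structure of the critical graph [10]. In particular, Lubetzky and Peled [10] recover ordinary sensitivity of the cycle property for $\varepsilon\ge n^{-1/3+\delta}$ through scaling limits.

Our observation is that the intersection pattern is not needed. It suffices to look at one shared arc and the one or two paths by which the second cycle leaves it.

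**Theorem 1.4.** *Let $k\ge1$ be fixed. At any $p$ where it is nondegenerate, the property of having minimum degree at least $k$ has noise threshold $1/\log n$, and is $\mathrm{StrSens}_0$ w.r.t. every $\varepsilon\gg1/\log n$. Each of the following properties also has noise threshold $1/\log n$ at any $p$ where it is nondegenerate:*

1. *Hamiltonicity;*
2. *containing a perfect matching or, more generally, an $r$-factor ($r$ fixed, $rn$ even);*
3. *$k$-vertex-connectivity and $k$-edge-connectivity;*
4. *having isoperimetric constant $\min_{0<|S|\le n/2}e(S,S^c)/|S|$ at least a fixed $\gamma>0$.*

Here the original proof is already short, and ours is a condensed form of it. As in [11], the four listed properties are reduced to minimum degree by known hitting time theorems.

We next consider containing a given graph. For cliques, [11] assumes $k=n^{o(1)}$, and our argument allows a little more.

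**Theorem 1.5.** *Let $1\ll k\ll n^{1/5}$. At any $p$ where it is nondegenerate, the property of containing a $k$-clique is Sens and $\mathrm{StrSens}_1$. Its noise threshold is $1/((1-p)k^2)$.*

A graph is *strictly balanced* if every proper subgraph has a smaller ratio of edges to vertices.

**Theorem 1.6.** *Let $f_n$ be the property of containing a copy of a graph $H_n$ with $\ell$ edges.*

1. *If $H_n$ is strictly balanced and $1\ll\ell\le(\log n/\log\log n)^{1/2}$, then $(f_n)$ is Sens and $\mathrm{StrSens}_1$ at any $p$ where it is nondegenerate.*
2. *There are strictly balanced graphs $H_n$ with $\ell\asymp\log n$ such that $(f_n)$ is nondegenerate at $p=128/n$, and is not Sens at any $p$ where it is nondegenerate.*

In [11], Theorem 1.5 and Theorem 1.6(1) follow from a Poisson approximation criterion and two separate variance computations. We derive both from one inequality.

The largest saving is in Theorem 1.6(2). The example in [11] consists of two triangles joined by a path. Its analysis shows that this graph appears essentially whenever the giant component has two triangles, and that those triangles tend to stay in the giant component under noise. It relies on binary subtrees of Galton–Watson trees and on estimates of Riordan and Wormald [12].

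We keep the idea of using a triangle as the obstruction, but observe that no description of the event is needed. At $p=O(1/n)$, any nondegenerate property that forces a triangle fails to be noise sensitive. So it is enough to find $H_n$ with probability bounded away from zero, which a greedy search does.

### 1.3. Organization

Section 2 collects standard facts. Section 3 bounds the correlation in terms of witnesses and proves Theorems 1.3 and 1.4. Section 4 proves Theorems 1.5 and 1.6. No result of [11] is assumed.

## 2. Preliminaries

### 2.1. Notation

We identify graphs with their edge sets and usually omit the index $n$, which is assumed large. We write $x\ll y$ for $x=o(y)$, and $x\asymp y$ if $x=O(y)$ and $y=O(x)$. We use without comment that $1-e^{-x}\ge\frac12\min\{x,1\}$ for $x\ge0$.

### 2.2. Correlation inequalities

Harris's inequality [8] states that, under a product measure, two increasing functions (or two decreasing ones) have nonnegative covariance. Hence, for $p\le1/2$ and any family $\mathcal F$ of nonempty sets,
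$$\mathbb P(\text{no member of }\mathcal F\text{ lies in }\omega)\ \ge\ \prod_{F\in\mathcal F}(1-p^{|F|})\ \ge\ \exp\Big(-2\sum_{F\in\mathcal F}p^{|F|}\Big).\tag{2.1}$$

Let $T_\varepsilon f(\omega)=\mathbb E[f(\omega^\varepsilon)\mid\omega]$. The pair $(\omega,\omega^\varepsilon)$ is exchangeable, so $T_\varepsilon$ is self-adjoint. Also $T_\varepsilon^2=T_{2\varepsilon-\varepsilon^2}$. Therefore
$$\operatorname{Var}(T_\varepsilon f)=\rho(2\varepsilon-\varepsilon^2)\operatorname{Var}(f).\tag{2.2}$$
In particular $\rho\ge0$. Cauchy–Schwarz applied to $\operatorname{Cov}(f,T_\varepsilon f)$ now gives $\rho(\varepsilon)^2\le\rho(2\varepsilon-\varepsilon^2)$. Iterating, we obtain the standard log-convexity estimate
$$\rho\big(1-(1-\varepsilon)^m\big)\ge\rho(\varepsilon)^m\qquad(m=1,2,4,8,\dots).\tag{2.3}$$

### 2.3. Classical facts on random graphs

Fact (A) is used only in Section 4.4. Facts (B) and (C) are used only for Theorem 1.4.

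**(A)** If $np\to c\in(0,\infty)$, the number of triangles in $\mathcal G(n,p)$ converges in law to a Poisson variable of mean $c^3/6$ (see [9, Chapter 3]).

**(B)** Let $k$ be fixed and $np=\log n+(k-1)\log\log n+c_n$. The probability that the minimum degree is at least $k$ tends to $0$ if $c_n\to-\infty$, and to $1$ if $c_n\to\infty$ [7].

**(C)** Add the edges of $K_n$ one at a time in uniformly random order. With probability tending to $1$, each property listed in Theorem 1.4 first holds at the step when the minimum degree reaches a fixed value. That value is $2$ for Hamiltonicity and $r$ for an $r$-factor [4], $k$ for $k$-connectivity [5], and $\lceil\gamma\rceil$ for the isoperimetric property [1]. The same follows for $k$-edge-connectivity, which lies between $k$-connectivity and minimum degree $k$.

## 3. From a planted witness to noise sensitivity

### 3.1. Two bounds on the correlation

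Let $f$ be increasing and nonconstant, and let $W$ be a 1-witness. Given $W\subset\omega$, the coordinates of $\omega^\varepsilon$ are independent. Their parameter is
$$q:=1-\varepsilon(1-p)$$
on $W$, and $p$ elsewhere. This is also the law of $\omega\cup W_\varepsilon$, where $\omega$ is unconditioned and $W_\varepsilon$ independently retains each element of $W$ with probability $1-\varepsilon$. Thus
$$\Gamma(\varepsilon)=\max_W\ \mathbb P\big(f(\omega)=0,\ f(\omega\cup W_\varepsilon)=1\big).\tag{3.1}$$
On the event in (3.1), the set $\omega\cup W_\varepsilon$ contains a 1-witness that meets $W$.

**Lemma 3.1.** *Suppose every 1-witness of $f$ has size at most $L$. Put $\tau=1/((1-p)L)$ and $\theta=\mathbb P(f=0)$. Then*
$$(1-\varepsilon)^{1/(\theta\tau)}\ \le\ \rho(\varepsilon)\ \le\ \Gamma(\varepsilon)/\theta .$$

The upper bound is proved as in [11, Lemma 3.1]. The lower bound replaces the Fourier arguments of that paper.

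*Proof.* By the definition of correlation,
$$\theta\rho(\varepsilon)=\mathbb P\big(f(\omega^\varepsilon)=1\mid f(\omega)=1\big)-\mathbb P(f=1).\tag{3.2}$$
Order the witnesses, and let $E_W$ be the event that $W$ is the first one contained in $\omega$. Given $W\subset\omega$, this event is decreasing, while $T_\varepsilon f$ is increasing. By Harris's inequality,
$$\mathbb E[T_\varepsilon f\mid E_W]\le\mathbb E[T_\varepsilon f\mid W\subset\omega]\le\mathbb P(f=1)+\Gamma(\varepsilon).$$
The events $E_W$ partition $\{f=1\}$, so the upper bound follows.

Noise of rate $\delta$ destroys a given witness with probability at most $\delta(1-p)L=\delta/\tau$. Hence (3.2) gives $\rho(\delta)\ge1-\delta/(\theta\tau)$. For $m$ a large power of $2$, take $\delta=1-(1-\varepsilon)^{1/m}\le-\frac1m\log(1-\varepsilon)$. By (2.3),
$$\rho(\varepsilon)\ge\Big(1+\frac{\log(1-\varepsilon)}{m\theta\tau}\Big)^m.$$
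Letting $m\to\infty$ proves the lower bound. ∎

**Corollary 3.2.** *Let $(f_n)$ be increasing and nondegenerate, with $\tau$ as in Lemma 3.1. Suppose that $\tau\to0$, and that $\Gamma(\varepsilon)\to0$ whenever $\varepsilon\gg\tau$. Then $(f_n)$ has noise threshold $\tau$, and it is $\mathrm{StrSens}_1$ w.r.t. $\varepsilon$ if and only if $\varepsilon\gg\tau$.*

*Proof.* Lemma 3.1 shows that $\rho\to0$ if $\varepsilon\gg\tau$, and that $\rho\to1$ if $\varepsilon\ll\tau$. It also shows that $\rho$ and $\Gamma$ are bounded away from $0$ along any subsequence with $\varepsilon=O(\tau)$.

It remains to exclude $\rho(\varepsilon)\to1$ along a subsequence with $\varepsilon\ge c\tau$. In that case, let $m\to\infty$ through powers of $2$ so slowly that $\rho(\varepsilon)^m\to1$. Then $\varepsilon'=1-(1-\varepsilon)^m\gg\tau$, yet $\rho(\varepsilon')\to1$ by (2.3), a contradiction. ∎

By duality, the corollary also holds for 0-witnesses and $\mathrm{StrSens}_0$. In that form $\tau=1/(pL)$, and the event in (3.1) becomes $\{f(\omega)=1,\ f(\omega\setminus W_\varepsilon)=0\}$.

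### 3.2. Cycles in the critical window

The count below is in the spirit of the classical first moment proof that no component of a subcritical random graph has two cycles (see [9, Chapter 5]).

*Proof of Theorem 1.3.* Let $L=bn^{1/3}$. The witnesses are the cycles with length in $(an^{1/3},L)$. Call $p^{|F|}$ the *weight* of an edge set $F$. Uniformly in $j\le L$, we have $(np)^j\asymp1$ and $n(n-1)\cdots(n-j+1)\sim n^j$. So the total weight of the witnesses is
$$\mu=\sum_{an^{1/3}<j<L}\frac{n(n-1)\cdots(n-j+1)}{2j}\,p^j\asymp1 .$$

Fix a witness $W$. An *ear* of $W$ is a path of at most $L$ edges, none of them in $W$, that has its two endpoints on $W$ and no other vertex on $W$. The ears joining two given vertices have total weight at most
$$\eta:=\sum_{1\le j\le L}n^{j-1}p^j=O(n^{-2/3}).$$

Let $C\ne W$ be a witness sharing an edge with $W$, and cut $C$ at all of its vertices that lie on $W$. Each piece is an edge of $W$ or an ear, and both kinds occur. A maximal run of pieces of the first kind is an arc of $W$, with distinct endpoints $u,v$. Looking at the pieces next to this arc, we obtain:

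> $(*)$ $C$ contains an arc of $W$ from $u$ to $v$, together with either an ear joining $u$ to $v$, or two edge-disjoint ears starting at $u$ and at $v$.

*Nondegeneracy.* By (2.1), $\mathbb P(f=0)\ge e^{-2\mu}$. By $(*)$, $W$ is the only witness in $\omega$ provided that $W\subset\omega$ and that $\omega$ contains no ear of $W$ and no witness edge-disjoint from $W$. The last two conditions do not involve the edges of $W$. Applying (2.1) to them and summing over $W$, we get
$$\mathbb P(f=1)\ \ge\ \sum_Wp^{|W|}e^{-2(L^2\eta+\mu)}=\mu\, e^{-2(L^2\eta+\mu)}.$$
This is bounded away from $0$, since $L^2\eta=O(1)$.

*Sensitivity.* On the event in (3.1), the graph $\omega\cup W_\varepsilon$ contains $W$ or one of the configurations in $(*)$. There are at most $L$ arcs with $s$ edges, each present with probability $q^s$. The ears starting at a given vertex have total weight at most $L\eta$. A union bound gives
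$$\Gamma(\varepsilon)\ \le\ q^{an^{1/3}}+L\sum_{s\ge1}q^s\,\big(\eta+(L\eta)^2\big)=O\Big(\frac1{\varepsilon n^{1/3}}\Big),$$
because $1-q\asymp\varepsilon$, and both $L\eta$ and $L^3\eta^2$ are $O(n^{-1/3})$. Corollary 3.2 completes the proof. ∎

### 3.3. Minimum degree

*Proof of Theorem 1.4.* By (B), nondegeneracy forces $np\sim\log n$. A 0-witness $W$ consists of $n-k$ edges at one vertex $v$, so $\tau=1/(p(n-k))\sim1/\log n$.

Suppose that $\omega$ has minimum degree at least $k$ and $\omega\setminus W_\varepsilon$ does not. Vertices other than $v$ lose at most one edge. So either fewer than $k$ edges of $W$ lie in $\omega\setminus W_\varepsilon$, or some neighbor of $v$ has degree exactly $k$ in $\omega$. The probability of this is at most
$$\mathbb P\big(\operatorname{Bin}(n-k,\varepsilon p)<k\big)+(np)^k(1-p)^{n-1-k}.$$
The second term is $n^{-1+o(1)}$, and the first tends to $0$ when $\varepsilon\gg\tau$. The dual form of Corollary 3.2 proves the claim on minimum degree.

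Let $g$ be one of the listed properties, and let $f$ be the minimum degree property matched to it in (C). The graph $\mathcal G(n,p)$ is the process in (C) stopped at an independent binomial time, so $\mathbb P(f\ne g)\to0$ for any $p$. Hence $f$ and $g$ are nondegenerate for the same $p$. For such $p$, their correlations differ by $o(1)$ uniformly in $\varepsilon$, so they have the same noise threshold. ∎

## 4. Noise sensitivity of subgraph containment

### 4.1. An overlap criterion

Let $H=H_n$ have $k$ vertices, none isolated, and $\ell$ edges, where $1\ll k\ll n$. Let $N\le k!$ be the number of copies of $H$ on a given set of $k$ vertices. The witnesses for containing $H$ are its copies in $K_n$.

Suppose that $d_0,\dots,d_{k-2}\in[0,\infty]$ satisfy
$$|W'\setminus W|\ \ge\ \frac{j\ell}{k}+d_j\tag{4.1}$$
whenever $W\ne W'$ are copies with a common edge and $W'$ has exactly $j$ vertices outside $W$. With the convention $p^\infty=0$, define
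$$S(p)=N\sum_{j=0}^{k-2}\binom kj^2p^{d_j},\qquad p_*=(2k/n)^{k/\ell}.$$

**Proposition 4.1.** *Suppose $S(p_*)\to0$. At any $p$ where it is nondegenerate, the property of containing $H$ is Sens and $\mathrm{StrSens}_1$, with noise threshold $1/((1-p)\ell)=o(1)$.*

*Proof.* For now let $p$ be arbitrary. Let $X$ count the copies of $H$ in $\omega$, and put $\mu=\mathbb EX=N\binom nkp^\ell$. Fix a copy $W$, and let $\Delta=\sum p^{|W'\setminus W|}$, summed over the copies $W'\ne W$ that share an edge with $W$. By symmetry, $\Delta$ does not depend on $W$.

The ratios $(n-i)/(k-i)$ increase with $i$ for $0\le i<k$. The geometric mean of the first $j$ of them is thus at most that of all $k$, which says that
$$\binom nj\le\binom kj\binom nk^{j/k}.$$
At most $N\binom kj\binom nj$ copies have exactly $j$ vertices outside $W$. So (4.1) gives
$$\Delta\ \le\ N\sum_{j=0}^{k-2}\binom kj^2\Big(\binom nkp^\ell\Big)^{j/k}p^{d_j}\ \le\ (1+\mu)S(p).\tag{4.2}$$
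Since $\operatorname{Var}X\le\mu+\mu\Delta$, Chebyshev's inequality yields
$$\mathbb P(X=0)\ \le\ \frac{1+S(p)}{\mu}+S(p).\tag{4.3}$$

At $p_*$ we have $\mu\ge(n/k)^kp_*^\ell=2^k$, so the right side of (4.3) tends to $0$. Any $p$ at which the property is nondegenerate therefore satisfies $p\le p_*$ for large $n$, and hence $S(p)\to0$. For such $p$, (4.3) forces $\mu=O(1)$, and then (4.2) gives $\Delta\to0$. By (3.1) and a union bound,
$$\Gamma(\varepsilon)\le q^\ell+\Delta\le e^{-\varepsilon(1-p)\ell}+o(1).$$
Finally, $(1-p)\ell\ge(1-p_*)\ell\ge\frac12\min\{\ell,\ k\log(n/2k)\}\to\infty$, so Corollary 3.2 applies. ∎

### 4.2. Cliques

*Proof of Theorem 1.5.* Here $N=1$ and $\ell=\binom k2$. Distinct cliques have distinct vertex sets, so we may take $d_0=\infty$. For $j\ge1$,
$$|W'\setminus W|=\binom k2-\binom{k-j}2=\frac{j\ell}k+\frac{j(k-j)}2 .$$
We may thus take $d_j=mk/4$, where $m=\min\{j,k-j\}$. Since $\binom kj\le k^m$ and $p_*\le(2k/n)^{2/k}$,
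$$S(p_*)\le2\sum_{m\ge1}\big(2k^5/n\big)^{m/2}\to0 .$$
Now apply Proposition 4.1. ∎

### 4.3. Proof of Theorem 1.6, part (1)

A strictly balanced graph is connected, so $k\le\ell+1$. Also $k\to\infty$, since $\ell\le\binom k2$.

We use the integrality observation from Bollobás's treatment of strictly balanced graphs [3, Chapter 4], as does [11]. For $W,W'$ as in (4.1), their intersection is a proper subgraph of $W$ on $k-j$ vertices. It therefore has fewer than $(k-j)\ell/k$ edges. So the integer $k|W'\setminus W|$ exceeds $j\ell$, and we may take $d_j=1/k$.

This gives $S(p_*)\le k!\,4^k(2k/n)^{1/\ell}$. By the assumption $\ell^2\le\log n/\log\log n$,
$$\log S(p_*)\le k\log(4k)-\frac1\ell\log\frac n{2k}\le\Big(\frac12+o(1)\Big)\ell\log\log n-(1-o(1))\,\ell\log\log n .$$
The right side tends to $-\infty$, and Proposition 4.1 applies. ∎

### 4.4. Proof of Theorem 1.6, part (2)

Put $r=\lfloor\log_2n\rfloor-7$. Let $H_n$ be a cycle of length $r+3$ with a chord joining two vertices at distance $2$. It has $r+4\asymp\log n$ edges, one more than its number of vertices. Deleting any edge leaves a connected graph with exactly one cycle, so no proper subgraph has more edges than vertices. Thus $H_n$ is strictly balanced.

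**Lemma 4.2.** *There is a constant $c>0$ such that $\mathcal G(n,128/n)$ contains $H_n$ with probability at least $c$ for all large $n$.*

*Proof.* Let $p=128/n$, so that $\frac12<2^rp\le1$. Split the vertices into sets $A$ and $B$ with $|A|=\lfloor n/2\rfloor$, and reveal the edges inside $A$. By fact (A), with probability bounded away from $0$ they contain a triangle $xyz$. Assume that they do.

Starting from $V_0=\{x\}$, we seek disjoint sets $V_1,\dots,V_r\subset B$ with $|V_i|=2^i$, such that every vertex of $V_{i+1}$ has a neighbor in $V_i$. Suppose $V_0,\dots,V_i$ have been found, with $i<r$. At least $n/4$ vertices of $B$ are unused, and the pairs between them and $V_i$ have not been examined. Reveal these pairs. The number of unused vertices of $B$ with a neighbor in $V_i$ is binomial, with mean
$$M\ \ge\ \frac n4\big(1-e^{-2^ip}\big)\ \ge\ \frac n4\cdot\frac{2^ip}2=2^{i+4}.$$
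By Chebyshev's inequality, this number is less than $2^{i+1}$ with probability at most $4/M\le2^{-i-2}$. Otherwise, let $V_{i+1}$ consist of the first $2^{i+1}$ such vertices. Summing over $i$, we reach $V_r$ with probability at least $1/2$.

The pairs between $y$ and $V_r$ are still unexamined, and one of them is an edge with probability at least $1-e^{-2^rp}\ge1-e^{-1/2}$. Such an edge completes a path of length $r+1$ from $x$ to $y$ with interior in $B$. This path and the triangle $xyz$ form a copy of $H_n$. ∎

Let $f$ be the property of containing $H_n$, and let $D$ be the event that $\omega$ is triangle-free. Then $f=0$ on $D$. By (2.1), $\mathbb P(D)$ is bounded away from $0$ whenever $p=O(1/n)$. Together with Lemma 4.2, this shows that $f$ is nondegenerate at $p=128/n$.

Now let $p$ be any sequence at which $f$ is nondegenerate. Superposing $K$ independent graphs, as in [6], shows that $\mathcal G(n,128K/n)$ avoids $H_n$ with probability at most $(1-c)^K$. Hence $p=O(1/n)$, and $\mathbb P(f=1)\mathbb P(D)\ge\beta$ for some constant $\beta\in(0,1)$.

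The last step is an instance of the principle from [2] that sensitive and stable events are asymptotically uncorrelated. Take $\varepsilon=\beta/6$. If $f(\omega)=1$, then $\omega$ contains a triangle, which the noise destroys with probability at most $3\varepsilon$. By exchangeability,
$$\operatorname{Cov}(T_\varepsilon f,\mathbf 1_D)=\mathbb P\big(f(\omega)=1,\ \omega^\varepsilon\in D\big)-\mathbb P(f=1)\mathbb P(D)\le3\varepsilon-\beta=-\beta/2 .$$
Cauchy–Schwarz gives $\operatorname{Var}(T_\varepsilon f)\ge\beta^2/4$. By (2.2), $\rho(2\varepsilon-\varepsilon^2)$ is bounded away from $0$, so $(f_n)$ is not noise sensitive. ∎
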